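\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\vip}{\vskip0.15cm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defin}[theo]{Definition}

\begin{document}

\title[Knuth's parking with fires]{Periodicity and self-organized criticality in Knuth's parking with fires}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the forest-fire version of Knuth's parking scheme introduced by Bertoin. Cars arrive at rate $1$ on each of the $n$ sites of a circle and drive to the first vacant site. Matches fall at rate $\lambda$ on each site and burn the cluster of cars that they hit. For $\lambda=n^{-\alpha}$, Bertoin proved that the lot saturates near time $1$ if $\alpha>2/3$, whereas its density collapses from $1$ to $0$ if $\alpha<2/3$. We describe all later times, the equilibrium and the critical case. As $\lambda\to0$ with $\lambda n\to\infty$: (I) the density at time $t$ tends to the fractional part of $t$; (II) the equilibrium converges to an explicit measure, under which the size of the block of the origin is the total progeny of a critical Poisson Galton--Watson tree. We also show that (III) the probability of saturation before time $t$ is at most $C(1+t)\exp(-cn\lambda^{3/2})$, and that (IV) when $n\lambda^{3/2}\to z$, the probability of saturation near time $1$ tends to $\exp(-\sqrt2\,z)$.
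\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The parking model with fires}
Knuth's parking scheme is the standard model of hashing with linear probing, see Konheim--Weiss \cite{kw} and Knuth \cite{k}. Bertoin \cite{b} combined it with the fires of Drossel--Schwabl \cite{ds}, as follows.

\vip

The sites of the circle $\zz_n=\zz/n\zz$ are initially vacant. On each site, cars arrive at rate $1$ and matches fall at rate $\lambda\in(0,1]$, according to independent Poisson processes. A car arriving at $x$ parks on the first vacant site among $x,x+1,\dots$ A \emph{cluster} is a maximal arc of occupied sites. When a match falls on a cluster, the whole cluster becomes vacant at once. We call $T$ the \emph{saturation time}, that is, the first time at which all the sites are occupied. To continue the process after $T$, we agree that a car finding the lot full is lost, and that a full lot is a single cluster.

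\subsection{Earlier work and motivation}
Without fires, the lot fills up near time $1$, and the growth of its clusters was described by Chassaing--Louchard \cite{cl}. For $\lambda=n^{-\alpha}$ with $0<\alpha<1$, Bertoin \cite{b} found a phase transition. If $\alpha>2/3$, then with high probability the lot still saturates near time $1$. If $\alpha<2/3$, the density approaches $1$ at time $1$ and then drops to $0$ before saturation can occur.

\vip

The natural conjecture raised by this work is that for $\alpha<2/3$ the scenario repeats itself, so that the density is asymptotically periodic. One cannot simply iterate the result of \cite{b}. The collapse leaves $o(n)$ cars whose positions are unknown, while saturation is decided by much finer quantities. As far as we know, this problem has remained open, as have the critical case $\alpha=2/3$ and the description of the equilibrium.

\subsection{Summary of the main results}
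We answer these three questions.

\vip

(I) If $\lambda\to0$ and $\lambda n\to\infty$, the density at each non-integer time $t$ tends to the fractional part of $t$. Moreover, a given site burns at intervals that are close to $1$ on average, uniformly in the time horizon.

\vip

(II) In the same regime, the equilibrium converges locally to the parking without fires, observed at a uniform time of $(0,1)$. The size of the block containing a given site then follows the critical Borel law, which decays like $m^{-3/2}$.

\vip

(III) Saturation before time $t$ has probability at most $C(1+t)\exp(-cn\lambda^{3/2})$, and the order of the exponent is optimal. Together with (I), this proves the periodicity for all $\alpha<2/3$, whatever convention is adopted after $T$.

\vip

(IV) In the critical window $\lambda\sim\kappa n^{-2/3}$, we compute the limiting probability of saturation near time $1$ and the fluctuations of $T$.

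\subsection{Comments}

(a) Point (II) is a form of self-organized criticality in a spatial model. For the usual one-dimensional forest fire, the equilibrium has been studied through estimates, see van den Berg--J\'arai \cite{bj} and Brouwer--Pennanen \cite{bp}, and the scaling limit started from the empty state is due to Bressaud--Fournier \cite{bf}. Explicit critical laws are known for models on trees and complete graphs, see Aldous \cite{a}, R\'ath \cite{r} and R\'ath--T\'oth \cite{rt}.

\vip

(b) The mechanism differs from that of these mean-field models, which stay at their critical point. Here each region runs repeatedly through the whole subcritical phase, and the critical law appears as a time average. This is the scenario that Sornette \cite{s} proposed under the name of \emph{sweeping of an instability}.

\vip

(c) The main step for (I) and (II) is to show that large clusters carry no mass in the limit. We use a counting argument. Each large fire creates an arc of sites with a common age. Almost every large fire also consumes such an arc, which must first have reached an age larger than $1$. Hence few arcs can be wasted. But when many arcs lie within distance $O(1/\lambda)$ of each other, a positive proportion of them is wasted. So large fires are rare.

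\vip

(d) This argument gives no useful rate of convergence. In particular, we do not determine for how many periods distant parts of the lot remain in phase.

\subsection{Outline of the paper}
The theorems are stated in Section \ref{state}, and Section \ref{prel} collects elementary facts. Points (I) and (II) are proved in Section \ref{per}, points (III) and (IV) in Section \ref{sat}. The proofs do not rely on the results of \cite{b}.

\section{Precise statements of the results}\label{state}

We write $\eta_t\in\{0,1\}^{\zz_n}$ for the configuration at time $t$, $D_t$ for the proportion of occupied sites, and $C_t(x)$ for the cluster of $x$, which is empty if $x$ is vacant. Let $\tau_0=0$ and let $\tau_1<\tau_2<\cdots$ be the times at which the site $0$ burns. The \emph{rare-fire regime} is
\begin{equation}\label{reg}
\lambda\to0,\qquad \lambda n\to\infty .
\end{equation}

\begin{theo}\label{th1}
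In the regime \eqref{reg}, $D_t\to t-\lfloor t\rfloor$ in probability for every non-integer $t>0$. Furthermore,
$$
\sup_{t\geq0}\ \frac1{1+t}\ \E\Big[\sum_{i\geq1:\ \tau_i\leq t}|\tau_i-\tau_{i-1}-1|\Big]\longrightarrow0 .
$$
\end{theo}

The empty configuration can be reached from every state, so the chain $(\eta_t)_{t\geq 0}$ has a unique invariant law $\pi_{n,\lambda}$. Its limit is built from the following measures.

\begin{defin}
For $v\in(0,1)$, let $(N(x))_{x\in\zz}$ be independent Poisson variables with mean $v$. Declare $y\in\zz$ occupied if $N(x)+\dots+N(y)\geq y-x+1$ for some $x\leq y$. We call $\mu_v$ the law of this configuration.

In any configuration, a \emph{block} consists of a vacant site together with the possibly empty cluster that immediately precedes it.
\end{defin}

\begin{theo}\label{th2}
Put $\mu=\int_0^1\mu_v\,dv$. In the regime \eqref{reg}, and for any integers $r=o(1/\lambda)$, the total variation distance between the marginals of $\pi_{n,\lambda}$ and $\mu$ on $[-r,r]$ tends to $0$. In particular, $\pi_{n,\lambda}(0\text{ is occupied})\to1/2$ and, for all $m\geq1$,
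$$
\pi_{n,\lambda}(\text{the block of $0$ has $m$ sites})\longrightarrow\frac{m^{m-1}e^{-m}}{m!}.
$$
\end{theo}

This limit is the law of the total progeny of a Galton--Watson tree with Poisson$(1)$ offspring. It is equivalent to $(2\pi m^3)^{-1/2}$ as $m\to\infty$. We next turn to saturation.

\begin{theo}\label{th3}
There are constants $c,C>0$ such that for all $n\geq2$, $\lambda\in(0,1]$ and $t\geq0$,
$$
\Pr(T\leq t)\leq C(1+t)\exp(-c\,n\lambda^{3/2}).
$$
If $1/n\leq\lambda\leq10^{-4}$, then $\Pr(T\leq2)\geq\frac12\exp(-68\,n\lambda^{3/2})$.
\end{theo}

Thus for $\lambda=n^{-\alpha}$ with $\alpha<2/3$, with high probability the lot does not saturate before time $\exp(\frac c2n^{1-3\alpha/2})$.

\begin{theo}\label{th4}
Assume that $n\to\infty$ and $\lambda n^{2/3}\to\kappa\in[0,\infty]$. Then
$$
\Pr(T\leq3/2)\longrightarrow\exp\big(-\sqrt2\,\kappa^{3/2}\big).
$$
If $\kappa\in(0,\infty)$, then more precisely, for all $q\geq0$,
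$$
\E\Big[e^{-qn^{1/3}|T-1|}\,;\ T\leq3/2\Big]\longrightarrow\exp\big(-\kappa\sqrt{2(\kappa+q)}\big).
$$
\end{theo}

The last expression is the Laplace transform of the hitting time of the level $\kappa$ by a Brownian motion killed at rate $\kappa$.

\section{Preliminaries}\label{prel}

Arcs are oriented in the direction in which cars drive. A \emph{fire} is the cluster burnt by a match. The \emph{age} $a_t(x)$ is the time elapsed since $x$ last burnt, with $a_t(x)=t$ if $x$ has never burnt. Let $N_t(x)$ be the number of cars that arrived at $x$ during $(t-a_t(x),t]$. For any function $N$ on sites, we write $N(J)=\sum_{x\in J}N(x)$.

\vip

Two facts will be used repeatedly. First, the expected number of matches that hit an adapted random set of sites before time $t$ is $\lambda$ times the expected time integral of its size. Second, a fire of length $k$ destroys $k$ parked cars, so the expected total length of the fires before time $t$ is at most $nt$.

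\begin{lem}\label{rule}
(i) A site $y$ is occupied at time $t$ if and only if $N_t(J)\geq|J|$ for some arc $J$ ending at $y$. Also, $nD_t=\min(n,N_t(\zz_n))$.

(ii) If the lot is not full, $N_t$ counts the parked cars according to their sites of arrival. Each cluster $I$ then satisfies $N_t(I)=|I|$, and $N_t(J)\geq|J|$ for every initial segment $J$ of $I$.
\end{lem}

\begin{proof}
Once a car has parked, all the sites from its site of arrival to its parking site are occupied, so they will burn together. When a car is lost, the next fire burns every site. Hence if the lot is not full, $N_t$ counts exactly the parked cars, and each of them arrived in its own cluster, at or before its parking site. This gives (ii) and the direct implication in (i). If $y$ is vacant and $J$ ends at $y$, the cars counted by $N_t(J)$ are parked in $J\setminus\{y\}$, whence $N_t(J)<|J|$.

Suppose finally that the lot is full, and let $z$ be the last site that was filled. Applying (ii) just before it was filled, we get $N_t(J)\geq|J|$ for all arcs $J$ starting at $z+1$.
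\end{proof}

Ages are locally constant.

\begin{lem}\label{ages}
Let $t\geq0$ and let $Q$ be an arc of length $q$.

(i) The function $a_t\wedge2$ is constant on $Q$ with probability at least $1-4\lambda q$.

(ii) Fix $b\in(0,2]$. Let $\alpha(x)=a_t(x)\wedge b$ and let $Y(x)$ be the number of cars that arrived at $x$ during $(t-\alpha(x),t]$. Then $\E|Y(Q)-\alpha(Q)|\leq C(\sqrt q+q\sqrt{\lambda q})$.
\end{lem}

\begin{proof}
If $a_t\wedge2$ is not constant on $Q$, some fire of the last two time units contains exactly one of two adjacent sites of $Q$. The expected number of fires in this period is at most $2\lambda n$, and each one separates at most two pairs of adjacent sites. Rotation invariance gives (i).

If $\alpha$ is constant on $Q$, the quantity in (ii) is at most the maximal deviation from its mean, on $[0,2]$, of a Poisson process of rate $q$. This has expectation $O(\sqrt q)$. Otherwise we bound it by $2q$ plus a Poisson$(2q)$ variable, and we use (i) and the Cauchy--Schwarz inequality.
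\end{proof}

Let $C^\circ_t(x)$ be the cluster of $x$ in the process with the same cars and no fires. By Lemma \ref{rule}, $C_t(x)\subset C_t^\circ(x)$. The next lemma is classical. See \cite{cl} for the limit in (iii) and much more.

\begin{lem}\label{free}
Let $\varepsilon\in(0,1)$ and $v=1-\varepsilon$.

(i) For $k\geq1$, $\Pr(|C^\circ_v(0)|\geq k)\leq2e^{-\varepsilon^2k/8}$. The same bound holds under $\mu_v$.

(ii) For any arc $J$, the expected number of parked cars that arrived in $J$ and were destroyed before time $v$ is at most $16\lambda|J|/\varepsilon$.

(iii) Under $\mu_v$, the block of $0$ has $m$ sites with probability
\begin{equation}\label{borel}
m(1-v)\frac{e^{-vm}(vm)^{m-1}}{m!}.
\end{equation}
As $\varepsilon\to0$, its size multiplied by $\varepsilon^2$ converges in law to $Z^2$, where $Z$ is a standard Gaussian variable.
\end{lem}

\begin{proof}
Let $(S_j)$ be a random walk with Poisson$(v)$ steps. Since $e^\theta-1\leq\theta+\theta^2$ for $\theta=\varepsilon/2$, the process $\exp(\theta[S_j-(1-\varepsilon/2)j])$ is a supermartingale. So $\sup_j[S_j-(1-\varepsilon/2)j]$ is at least $y$ with probability at most $e^{-\varepsilon y/2}$. If the cluster of $0$ has at least $k$ sites, some arc $J\ni0$ with $|J|\geq k$ has received at least $|J|$ cars. Splitting $J$ at $0$, one of the two suprema is then at least $\varepsilon k/4$. This proves (i).

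It follows that $\E|C_u(0)|\leq16(1-u)^{-2}$ for $u<1$. The expected number of cars destroyed before time $v$ is thus at most $16\lambda n/\varepsilon$, and (ii) follows by rotation invariance.

Under $\mu_v$, the event that $0$ is vacant depends only on $(N(x))_{x\leq0}$. On this event, the next vacant site is the first $m\geq1$ with $N([1,m])=m-1$. This hitting time has the Borel law $e^{-vm}(vm)^{m-1}/m!$, with mean $1/(1-v)$, see Pitman \cite[Chapter 6]{p}. The vacant sites thus form a stationary renewal process, which gives \eqref{borel}. By Stirling's formula, \eqref{borel} is equivalent to $\varepsilon(2\pi m)^{-1/2}e^{-m\varepsilon^2/2}$ when $m\varepsilon^2$ stays in a compact subset of $(0,\infty)$.
\end{proof}

\section{Periodicity and equilibrium}\label{per}

Throughout this section we work in the regime \eqref{reg}, with the scales
$$
h=\lceil\lambda^{-1/10}\rceil,\qquad d=h^2,\qquad \ell=h^3,\qquad R=h^4 .
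$$
Note that $\lambda R\to0$. A fire is \emph{large} if it has at least $h$ sites, and \emph{small} otherwise. Theorems \ref{th1} and \ref{th2} will follow from the next estimate.

\begin{prop}\label{key}
In the regime \eqref{reg},
$$
\sup_{t\geq0}\ \frac1{1+t}\int_0^t\Big[\Pr(|C_u(0)|\geq h)+\Pr(a_u(0)>1)\Big]du\longrightarrow0 .
$$
\end{prop}

We fix $s\in(0,1/2)$, to be sent to $0$ at the end. The terms $o(\cdot)$ below may depend on $s$, but they are always uniform in time.

\subsection{Pieces and cores}
We record the history of the large fires as follows.

\begin{defin}\label{pieces}
At time $0$ there is one \emph{piece}, the arc $[1,n]$, with \emph{date} $0$.

When a large fire $I$ occurs at time $u$, we remove the sites of $I$ from all the present pieces, and $I$ becomes a new piece with date $u$. If $I=\zz_n$, we view it as the arc $[1,n]$. A piece that loses all its sites disappears. If $I$ lies strictly inside a piece, the piece is \emph{split}: the first remaining arc keeps its identity, and the second one is a new piece with the same date.

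A piece with date $u$ that is still present at time $u+1+s$ \emph{matures} and is withdrawn. Its maximal runs of occupied sites that have more than $d$ sites become \emph{cores}, and its other sites become \emph{marked}. Its vacant sites that are not among its first $d$ sites are called \emph{defects}.

A core lasts until it burns. A mark lasts until its site belongs to a large fire.
\end{defin}

A core stays inside one cluster and is destroyed by a single large fire. At any time, each site is in a piece, in a core, or marked. A site of age greater than $1+s$ is not in a piece.

\vip

Fix a horizon $t$. Let $F$, $\Pi$ and $\Delta$ be the numbers of large fires, pieces and defects created during $[0,t]$. Then $\E F\leq\lambda nt$ and $F\leq\Pi\leq1+2F$. Beyond its first $d$ sites, a maturing piece with $k$ defects has at most $k+1$ occupied runs. Hence
\begin{equation}\label{yield}
\text{a piece with $k$ defects yields at most $k+1$ cores and $2d(k+1)$ marks.}
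\end{equation}

\begin{lem}\label{defects}
We have $\E\Delta=o(\lambda n(1+t))$.
\end{lem}

\begin{proof}
A site belongs to a maturing piece at most once per unit of time. So it suffices to show that a given site $y$ becomes a defect at some time $u\in[j,j+1]$ with probability $o(\lambda)$, uniformly in $j$.

On this event, the arc $J=[y-d+1,y]$ has met no large fire during $(u-1-s,u]$, and $N_u(J)<d$ by Lemma \ref{rule}. Let $M$ be the number of matches within distance $h$ of $J$ during $[j-2,j+1]$. At most $M$ small fires have met $J$ during $(u-1-s,u]$, and each of them destroyed fewer than $h$ cars. So $J$ has received fewer than $d+hM$ cars during $(u-1-s,u]$.

Now $\Pr(M\geq2)=O(\lambda^2d^2)=o(\lambda)$. The interval $(u-1-s,u]$ contains one of $O(1/s)$ deterministic intervals of length $1+s/2$. For each of them, the probability that $J$ receives fewer than $d+h$ cars is exponentially small in $d$, hence is $o(\lambda)$.
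\end{proof}

\subsection{Large clusters begin with a core}
When the lot is not full, the \emph{head} of a cluster is the part that precedes its first core. It is the whole cluster if there is no core. Let $U_u$ be the number of sites lying at time $u$ in heads of length at least $h$. We set $U_u=n$ if the lot is full.

\begin{lem}\label{heads}
We have $\E\int_0^tU_u\,du\leq(12s+o(1))\,n(1+t)$.
\end{lem}

\begin{proof}
Let $M_u$ be the number of sites with $|a_u(x)-1|\leq s$. The age of a site reaches $1-s$ at most $t/(1-s)$ times before $t$, so that
\begin{equation}\label{near}
\int_0^tM_u\,du\leq4snt .
\end{equation}
We bound four contributions to $U_u$.

\vip

{\it Step 1: the full lot.} The expected number of fires of length $n$ before time $t$ is at most $t$. Hence $n\int_0^t\Pr(D_u=1)du\leq t/\lambda=o(nt)$.

\vip

{\it Step 2: clusters with at least $\ell$ marks.} A match on such a cluster erases at least $\ell$ marks. By \eqref{yield}, this happens at most $2d(\Pi+\Delta)/\ell$ times. The expected time integral of the total size of these clusters is therefore at most $2d\,\E(\Pi+\Delta)/(\lambda\ell)=o(n(1+t))$.

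\vip

{\it Step 3: other heads of length at least $R$.} Fix $u$, and define $\alpha$ and $Y$ at time $u$ as in Lemma \ref{ages}, with $b=1+s$. Cut the circle into fixed arcs $Q$ of lengths in $[d,2d]$, and put $e(Q)=|Y(Q)-\alpha(Q)|$. By Lemma \ref{ages}, $\sum_Q\E e(Q)=o(n)$.

Let $H$ be a head of length at least $R$, in a cluster with fewer than $\ell$ marks. Call a site \emph{old} if its age exceeds $1+s$. The old sites of $H$ are marked, so there are fewer than $\ell$ of them. Let $J$ be the initial segment of $H$ that ends at the last site of $H$ that is not old.

Consider a car counted by $N_u(J)$ but not by $Y(J)$. All the sites from its site of arrival to its parking site are old. So it is parked on an old site of $J$, and there are fewer than $\ell$ such cars. Write $e_H$ for the sum of $e(Q)$ over the arcs $Q$ that meet $H$. At most two arcs $Q$ meet $J$ without being contained in it, and they satisfy $\alpha(Q)\leq4d$. By Lemma \ref{rule},
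$$
|J|\leq N_u(J)\leq Y(J)+\ell\leq\alpha(J)+8d+e_H+\ell .
$$
Let $S_H$ and $M_H$ count the sites of $H$ with ages in $[0,1-s)$ and $[1-s,1+s]$ respectively. All these sites lie in $J$, so $|J|-\alpha(J)\geq sS_H-s(M_H+\ell)$. Consequently,
$$
|H|\leq S_H+M_H+\ell\leq2M_H+(11\ell+e_H)/s .
$$
There are at most $n/R$ such heads, and each $Q$ meets at most two of them. Their expected total size is thus at most $2\E M_u+o(n)$.

\vip

{\it Step 4: heads of length in $[h,R)$.} Fix a site $x$ and let $Q=[x-2R,x+2R]$. By Lemma \ref{ages} and Poisson tail bounds, the following event $\Omega_{x,u}$ has probability $1-o(1)$:
\begin{itemize}
\item $a_u\wedge2$ is constant on $Q$;
\item every arc of length $h$ in $Q$ has received fewer than $h$ cars in the last $1-s$ time units;
\item if $u\geq1+s$, every such arc has received at least $h$ cars in the last $1+s$ time units.
\end{itemize}
Suppose that $\Omega_{x,u}$ holds and that $x$ is in a head of length in $[h,R)$, with first site $y$. Since $N_u([y,y+h-1])\geq h$, we have $a_u(x)\geq1-s$. Since $y-1$ is vacant, we have $N_u([y-h,y-1])<h$, whence $a_u(x)\leq1+s$. So the expected total size of these heads is at most $\E M_u+o(n)$.

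\vip

Adding the four bounds and using \eqref{near} completes the proof.
\end{proof}

\subsection{Few pieces are wasted}
A large fire is \emph{simple} if it is not the whole circle, contains exactly one core, and has a head of length less than $1/\lambda$. A piece created during $[0,t]$ is \emph{useful} if one of its cores is burnt by a simple fire by time $t$. It is \emph{wasted} otherwise. Let $\Pi_w$ be the number of wasted pieces. Let $F_0$ be the number of large fires in $[0,t]$ that contain no core or are the whole circle.

\begin{lem}\label{waste}
At most $F_0$ pieces are created by splitting. Furthermore,
$$
\E F_0\leq(12s+o(1))\lambda n(1+t),\qquad\E\Pi_w\leq(61\sqrt s+o(1))\lambda n(1+t).
$$
\end{lem}

\begin{proof}
A fire that splits a piece lies inside this piece, so it contains no core. This proves the first claim and shows that $\Pi\leq1+F+F_0$. Next, $\E F_0\leq\lambda\E\int_0^tU_udu$, and Lemma \ref{heads} gives the bound on $\E F_0$.

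Among the large fires not counted by $F_0$, let $F_1$ count those with a head of length at least $1/\lambda$, and let $F_2$ count those with at least two cores. The expected number of fires longer than $1/(\lambda\sqrt s)$ is at most $\sqrt s\,\lambda nt$. For the other fires counted by $F_1$, the head occupies a proportion at least $\sqrt s$ of the cluster. Hence
$$
\E F_1\leq\sqrt s\,\lambda nt+\frac\lambda{\sqrt s}\,\E\int_0^tU_udu\leq(13\sqrt s+o(1))\lambda n(1+t).
$$

At least $F-F_0+F_2$ cores have burnt. By \eqref{yield}, at most $\Pi+\Delta\leq1+F+F_0+\Delta$ cores have been created. Therefore
$$
F_2\leq1+2F_0+\Delta .
$$
There are at least $F-F_0-F_1-F_2$ simple fires. By \eqref{yield} again, there are at least $F-F_0-F_1-F_2-\Delta$ useful pieces. Thus
$$
\Pi_w\leq1+2F_0+F_1+F_2+\Delta\leq2+4F_0+F_1+2\Delta .
$$
We conclude with Lemma \ref{defects} and the fact that $\lambda n\to\infty$.
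\end{proof}

\subsection{Crowded pieces are wasted}
The next lemma goes in the opposite direction.

\begin{lem}\label{crowd}
Fix $A\geq1$. Eventually in the regime \eqref{reg}, for all $t\geq0$,
$$
\E(\Pi-\Pi_w)\leq\frac{22}A\lambda n(1+t)+\E F_0+2e^{17A}\,\E\Pi_w .
$$
\end{lem}

\begin{proof}
Let $w=\lceil A/\lambda\rceil$. Cut the circle into at most $n/w$ fixed \emph{segments}, with lengths in $[w,2w]$.

\vip

{\it Step 1.} Fix a segment $S$ and an integer $j\in[0,t]$. Let $W$ be $S$ extended by $w$ sites on each side. Let $X_{S,j}$ be the number of pieces present at time $j$ that are contained in $S$ and have a date in $(j-1,j]$. Let $X^w_{S,j}$ count the wasted ones among them. Let $K_{S,j}$ be the number of cars parked at time $j$ whose site of arrival is in $W$. Consider the event $E$ on which:
\begin{itemize}
\item no match and at most $17w$ cars arrive in $W$ during $(j,j+4]$;
\item every arc of length $d$ in $W$ receives at least $d$ cars during $(j+2,j+4]$.
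\end{itemize}
This event is independent of the past at time $j$. Since $|W|\leq4w$, we eventually have $\Pr(E)\geq e^{-17A}/2$. We claim that
\begin{equation}\label{claim}
X_{S,j}-X^w_{S,j}\leq18+K_{S,j}/w\qquad\text{on }E .
\end{equation}

\vip

{\it Step 2.} To prove \eqref{claim}, choose for each useful piece counted by $X_{S,j}$ a core that is burnt by a simple fire. These cores lie in $S$ and are created during $(j,j+2)$.

At most one of them survives until time $j+4$. Indeed, suppose that two of them do, and let $J\subset S$ be the smallest arc containing both. A fire meeting $J$ during $(j+2,j+4]$ would have its match outside $W$, so it would burn one of the two cores. Hence there is no such fire. Since the first core has more than $d$ sites, each site between the cores is the end of an arc of length $d$ contained in $J$. By Lemma \ref{rule}, it is occupied at time $j+4$. The two cores are then in the same cluster and will burn together, a contradiction.

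The other chosen cores are burnt during $(j,j+4]$ by distinct simple fires. Each of these fires begins in $W$, since its head is shorter than $w$. It also contains a match outside $W$. So it has an initial segment of length at least $w$ inside $W$. By Lemma \ref{rule}, it destroys at least $w$ parked cars that arrived in $W$. At most $K_{S,j}+17w$ such cars are available, and \eqref{claim} follows.

\vip

{\it Step 3.} By \eqref{claim} and independence,
$$
\E X^w_{S,j}\geq\tfrac12e^{-17A}\,\E\big[(X_{S,j}-18-K_{S,j}/w)_+\big].
$$
Each site belongs to at most three of the arcs $W$, so $\sum_SK_{S,j}\leq3n$. Each piece is counted for at most one pair $(S,j)$. Hence
$$
\sum_{S,j}\E X_{S,j}\leq21(1+t)n/w+2e^{17A}\,\E\Pi_w .
$$
A useful piece with date $u$ that was not created by splitting is present at time $j=\lceil u\rceil\leq t$. At that time, either it is counted by some $X_{S,j}$, or it crosses the boundary between two segments. For each $j$, at most $n/w$ pieces are of the second kind. Since $n/w\leq\lambda n/A$, the lemma follows.
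\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
We have $\lambda n\int_0^t\Pr(|C_u(0)|\geq h)du=\E F\leq\E\Pi$. Lemmas \ref{waste} and \ref{crowd} give
$$
\limsup\ \sup_{t\geq0}\frac1{1+t}\int_0^t\Pr(|C_u(0)|\geq h)du\leq\frac{22}A+12s+61(1+2e^{17A})\sqrt s .
$$
The left-hand side depends neither on $s$ nor on $A$. Letting $s\to0$ and then $A\to\infty$, we see that it vanishes.

Recall the event $\Omega_{0,u}$ from the proof of Lemma \ref{heads}. If it holds and $a_u(0)>1+s$, then all the sites of $[0,h]$ are occupied. So $\Pr(a_u(0)>1+s)\leq\Pr(|C_u(0)|\geq h)+o(1)$. Finally, the age of $0$ spends a time at most $st$ in $(1,1+s]$ before $t$, and $s$ is arbitrary.
\end{proof}

\subsection{Conclusion}
It remains to combine Proposition \ref{key} with the conservation of cars. Let $B_t$ be the number of times the site $0$ burns during $(0,t]$. Every car that has parked is either still present or has been destroyed. By rotation invariance,
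\begin{equation}\label{cons}
\E B_t+\E D_t\leq t .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th1}]
Apply Lemma \ref{ages}-(ii) with $b=1$ to a partition into arcs of lengths in $[h,2h]$. Since $nD_t=\min(n,N_t(\zz_n))$, we get, uniformly in $t$,
\begin{equation}\label{dens}
\E\Big[\Big(\frac1n\sum_x(a_t(x)\wedge1)-D_t\Big)_+\Big]=o(1).
\end{equation}
With \eqref{cons}, this gives $\E[B_t+(a_t(0)\wedge1)-t]\leq o(1)$.

Put $g_i=\tau_i-\tau_{i-1}$ and let $L_t$ be the time spent above $1$ by the age of $0$ before $t$. Then $t=a_t(0)+\sum_{i\leq B_t}g_i$ and $L_t=(a_t(0)-1)_++\sum_{i\leq B_t}(g_i-1)_+$. Hence
$$
\sum_{i\leq B_t}(1-g_i)_+=B_t+(a_t(0)\wedge1)-t+L_t .
$$
By Proposition \ref{key},
$$
\E\Big[(a_t(0)-1)_++\sum_{i\leq B_t}|g_i-1|\Big]\leq2\E L_t+o(1)=o(1+t),
$$
which proves the second assertion.

Now fix a non-integer $t$. We have just seen that $t-a_t(0)-B_t$ and $(a_t(0)-1)_+$ tend to $0$ in probability. As $B_t$ is an integer, $B_t\to\lfloor t\rfloor$ and $a_t(0)\to t-\lfloor t\rfloor$. Then \eqref{dens} shows that $\E[(t-\lfloor t\rfloor-D_t)_+]\to0$, and \eqref{cons} shows that $\limsup\E D_t\leq t-\lfloor t\rfloor$. So $D_t\to t-\lfloor t\rfloor$ in $L^1$.
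\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $Q=[-r-h,r]$. Given numbers of cars $N$ on $Q$, let $\Phi(N)$ be the configuration on $[-r,r]$ in which $y$ is occupied if $N(J)\geq|J|$ for some arc $J\subset Q$ ending at $y$. Let $\nu_v$ be the law of $\Phi(N)$ when the $N(x)$ are independent Poisson$(v)$ variables.

Let $G_u$ be the event that $a_u$ is constant on $Q$, that $a_u(0)\leq1$, and that $|C_u(-r)|<h$. By Lemma \ref{ages} and Proposition \ref{key}, $\int_0^t\Pr(G_u^c)du=o(1+t)$. On $G_u$ there is a vacant site in $[-r-h,-r]$, so that $\eta_u$ coincides with $\Phi(N_u)$ on $[-r,r]$. Moreover $u=\tau_i+v$ for some $i\geq0$ and $v\leq1$, and $N_u$ counts the arrivals in $Q$ during $(\tau_i,\tau_i+v]$.

Let $\Gamma$ be any event depending on the sites of $[-r,r]$. By the strong Markov property at the times $\tau_i$, and by \eqref{cons},
$$
\int_0^t\Pr(\eta_u\in\Gamma,\ G_u)\,du\leq(1+\E B_t)\int_0^1\nu_v(\Gamma)dv\leq(1+t)\int_0^1\nu_v(\Gamma)dv .
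$$
Divide by $t$ and let $t\to\infty$, with $n$ and $\lambda$ fixed. We obtain
$$
\pi_{n,\lambda}(\Gamma)\leq\int_0^1\nu_v(\Gamma)dv+o(1),
$$
uniformly in $\Gamma$. By Lemma \ref{free}-(i), $|\nu_v(\Gamma)-\mu_v(\Gamma)|\leq2e^{-(1-v)^2h/8}$. So $\sup_\Gamma[\pi_{n,\lambda}(\Gamma)-\mu(\Gamma)]\to0$, which is the convergence in total variation.

The density of $\mu$ is $\int_0^1v\,dv=1/2$. Finally, the integral of \eqref{borel} over $v\in(0,1)$ equals
$$
\frac{m^{m-1}}{m!}\int_0^1\frac d{dv}\big[(ve^{-v})^m\big]dv=\frac{m^{m-1}e^{-m}}{m!}. \qedhere
$$
\end{proof}

\section{The saturation time}\label{sat}

We write $V_t=n(1-D_t)$ for the number of vacant sites. The parameters of Section \ref{per} are no longer in force.

\subsection{The barrier against saturation}
We first show that in a nearly full lot, the vacant sites cannot be evenly spread, whatever the earlier history.

\begin{lem}\label{geom}
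There are constants $a,c,C>0$ such that for $\lambda n\geq C$ and all $t\geq0$,
$$
\Pr\Big(V_t\leq an\sqrt\lambda\ \text{ and }\ \#\{x:|C_t(x)|\geq8/\lambda\}<n/2\Big)\leq Ce^{-c\lambda n}.
$$
\end{lem}

\begin{proof}
We will choose small constants $\sigma$, $b$ and $a$, in this order. If $t<1/4$, the event requires $n/2$ arrivals before time $1/4$, which has exponentially small probability. So assume that $t\geq1/4\geq\sigma$.

Let $L=\lceil8/\lambda\rceil\leq9/\lambda$ and $m=\lfloor n/(16L)\rfloor$. We may assume that $m\geq48$. Consider $m$ disjoint arcs, called \emph{strips}, each made of $16$ consecutive \emph{cells} of length $L$. Note that $n\leq32Lm$.

\vip

{\it Step 1.} Outside an event of probability $Ce^{-c\lambda n}$, at most $2\sigma\lambda n$ matches and $2\sigma n$ cars arrive during $(t-\sigma,t]$. Assume this, as well as the event in the statement.

If $|C_t(x)|<L$, there is a vacant site in $[x,x+L-1]$. So a strip in which at most two cells contain a vacant site has at most $5L$ such sites $x$. If $m'$ is the number of the other strips, then $8Lm\leq5Lm+16Lm'+16L$, whence $m'\geq m/6$.

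The number of strips with more than $b\sqrt L$ vacant sites is at most $96am/b$. This is at most $m/24$ if $a$ is small enough.

The fires of $(t-\sigma,t]$ have total length at most $V_t+2\sigma n\leq3\sigma n$, provided that $a\leq\sigma$. A strip that meets one of these fires is contained in it or contains one of its endpoints. The number of such strips is at most $3\sigma n/(16L)+4\sigma\lambda n\leq1158\sigma m$. This is at most $m/24$ if $\sigma$ is small enough.

Thus at least $m/12$ strips have met no fire during $(t-\sigma,t]$, have three cells containing a vacant site, and have at most $b\sqrt L$ vacant sites.

\vip

{\it Step 2.} Let $\widetilde N(x)$ be $N_{t-\sigma}(x)$ plus the number of arrivals at $x$ during $(t-\sigma,t]$. In a strip with first site $x_0$, put $W(y)=\widetilde N([x_0,y])-|[x_0,y]|$, and let $w_i$ be the minimum of $W$ on the $i$-th cell. Call the strip \emph{flat} if $1\leq w_i-w_j\leq b\sqrt L$ for some $i$ and $j\geq i+2$.

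The strips found in Step 1 are flat. Indeed, $\widetilde N=N_t$ on them. By Lemma \ref{rule}, the minimum of $W$ on a cell that contains a vacant site is attained at its last vacant site. Also, if $z$ precedes $z'$ and both are vacant, then $W(z)-W(z')$ is the number of vacant sites in $(z,z']$.

Given the past at time $t-\sigma$, the strips are flat independently of each other. If we also condition on the arrivals outside the cell $i+1$, then $w_j-w_i$ is a constant plus a Poisson$(\sigma L)$ variable, whose atoms are at most $(\sigma L)^{-1/2}$. So a strip is flat with conditional probability at most $120b/\sqrt\sigma$. This is at most $1/24$ if $b$ is small enough. By the Chernoff bound, there are at least $m/12$ flat strips with probability at most $e^{-cm}$.
\end{proof}

The next bound shows that the lot is rarely close to saturation.

\begin{lem}\label{occ}
There is a constant $C$ such that for $\lambda n\geq1$, $v\geq1/\lambda$ and $t\geq0$,
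$$
\int_0^t\Pr(V_u\leq v)du\leq C(1+t)\lambda v^2/n .
$$
\end{lem}

\begin{proof}
The bound is trivial if $v>n$, so assume that $v\leq n$. Put $K=\lambda v\geq1$, and call a cluster or a fire \emph{long} if it has at least $n/(256K)$ sites.

\vip

{\it Step 1.} We show that from any configuration with at most $v$ vacant sites, a long fire occurs within time $17v/n$ with probability at least $1/10$.

Start from such a configuration at time $0$. Let $O_u$ be the set of sites $x$ such that a car arriving at $x$ at time $u$ would park on a site that has been vacant since time $0$. At most $v$ cars park on such sites, so $\E\int_0^\infty|O_u|du\leq v$. Hence $\E|O_u|\leq n/16$ for some deterministic $u\leq16v/n$. By Markov's inequality, with probability at least $1/2$, we have $|O_u|\leq n/4$ and at most $64K$ matches have fallen before $u$.

Suppose that this holds and that no long fire has occurred before $u$. Then at most $n/4$ sites have burnt, so at least $n/2$ sites have not burnt and are outside $O_u$. Any such site $x$ is occupied. Unless the lot is full, the vacant site following the cluster of $x$ has burnt, so the block of $x$ contains the first site of some fire. These sites $x$ therefore lie in at most $64K$ clusters, and at least $n/4$ of them lie in long clusters.

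With probability at least $1-e^{-1/4}>1/5$, a match falls on one of the latter sites within a further time $1/(\lambda n)\leq v/n$. A long fire has then occurred.

\vip

{\it Step 2.} Return to the process started from the empty lot. By Step 1 and the Markov property, $\Pr(V_u\leq v)$ is at most $10$ times the expected number of long fires in $[u,u+17v/n]$. The expected number of long fires before time $t+17$ is at most $256K(t+17)$. Integrating over $u\in[0,t]$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Put $z=n\lambda^{3/2}\leq\lambda n$. For the upper bound we may assume that $z$ is large, by increasing $C$. Let $f=e^{-\lambda V/8}$ and let $\cL$ be the generator of the process. Then
$$
\cL f\leq f\Big[n(e^{\lambda/8}-1)-\lambda\sum_x\big(1-e^{-\lambda|C(x)|/8}\big)\Big].
$$
We have $e^{\lambda/8}-1\leq\lambda/4$ and $(1-e^{-1})/2>1/4$. So $\cL f\leq\lambda nf$ always, and $\cL f\leq0$ when at least $n/2$ sites satisfy $|C(x)|\geq8/\lambda$. Since $f=1$ at time $T$, Dynkin's formula and Lemma \ref{geom} give
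$$
\Pr(T\leq t)\leq e^{-\lambda n/8}+Ct\lambda ne^{-c\lambda n}+\lambda n\int_0^t\E\big[e^{-\lambda V_u/8}\,;\ \lambda V_u>az\big]du .
$$
By Lemma \ref{occ}, the last term is at most
$$
\lambda n\sum_{k\geq az}e^{-(k-1)/8}\int_0^t\Pr(V_u\leq k/\lambda)du\leq C(1+t)\sum_{k\geq az}k^2e^{-k/8}.
$$
This proves the upper bound.

\vip

For the lower bound, put $\varepsilon=\sqrt\lambda$, so that $\varepsilon^2n\geq1$ and $1+67\varepsilon\leq2$. By Lemma \ref{free}-(ii), with probability at least $3/4$, at most $64\varepsilon n$ cars are destroyed before time $1-\varepsilon$. By Chebyshev's inequality, with probability at least $3/4$, at least $n+64\varepsilon n$ cars arrive before time $1+67\varepsilon$. Independently of both events, no match falls during $(1-\varepsilon,1+67\varepsilon]$ with probability $e^{-68z}$. When the three events occur, $T\leq2$.
\end{proof}

\subsection{The critical window}
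In the next two lemmas we assume that $\lambda n^{2/3}\to\kappa\in(0,\infty)$. We put $\delta=n^{-1/3}$ and call $\Lambda_t$ the total length of the fires up to time $t$. Let $(\rho_i)$ be a Poisson process of rate $\kappa$ on $(0,\infty)$, and let $(Z_i)$ be independent standard Gaussian variables, independent of $(\rho_i)$.

\begin{lem}\label{before}
For each $\theta>0$, $\delta^2\Lambda_{1-\theta\delta}$ converges in law to $\Sigma_\theta=\sum_{\rho_i>\theta}Z_i^2/\rho_i^2$.
\end{lem}

\begin{proof}
By Lemma \ref{free}-(i), with probability tending to $1$,
\begin{equation}\label{short}
|C^\circ_{1-\theta\delta}(x)|<n^{7/10}\quad\text{for all }x .
\end{equation}

\vip

{\it Step 1.} Fix $\rho\geq\theta$ and put $u=1-\rho\delta$. With high probability, $C^\circ_u(x)$ coincides with the cluster obtained by parking only the cars that arrived within distance $2n^{7/10}$ of $x$. The same holds on $\zz$. By Lemma \ref{free}-(iii), $\delta^2|C^\circ_u(x)|$ converges in law to $Z^2/\rho^2$. For finitely many such times, and sites at mutual distances larger than $4n^{7/10}$, the limits are independent.

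\vip

{\it Step 2.} We show that $\delta^2(|C^\circ_u(0)|-|C_u(0)|)\to0$ in probability.

Let $J$ be the set of sites within distance $n^{7/10}$ of $0$. By Lemma \ref{free}-(ii), the expected number of cars that arrived in $J$ and were destroyed before time $1-n^{-1/10}$ is $O(n^{2/15})$. The probability that a match falls within distance $2n^{7/10}$ of $0$ during $[1-n^{-1/10},1]$ is $O(n^{-1/15})$. In view of \eqref{short}, with high probability at most $n^{1/4}$ cars that arrived in $J$ have been destroyed by time $u$.

Fix $\gamma>0$ and let $I=C^\circ_{u-\gamma\delta}(0)$. Suppose that $0$ is in $I$ but not among its first $\lfloor\gamma n^{2/3}\rfloor$ sites. With high probability, these first sites receive more than $n^{1/4}$ cars during $(u-\gamma\delta,u]$, which compensates for the destroyed cars. By Lemma \ref{rule}, all the other sites of $I$ are then occupied in $\eta_u$, so that
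$$
|I|-\gamma n^{2/3}\leq|C_u(0)|\leq|C^\circ_u(0)| .
$$
Given $|I|\geq1$, the position of $0$ in $I$ is uniform, by rotation invariance. Hence the probability of these inequalities tends to $1$ as $n\to\infty$ and then $\gamma\to0$. Finally $|I|\leq|C^\circ_u(0)|$, and after multiplication by $\delta^2$ these variables converge in law to $Z^2/(\rho+\gamma)^2$ and $Z^2/\rho^2$. So their rescaled difference tends to $0$ in probability in the same iterated limit.

\vip

{\it Step 3.} Fix $A>\theta$. Write the times of the matches of $[1-A\delta,1-\theta\delta]$ as $1-\rho\delta$. The values $\rho$ form a Poisson process on $[\theta,A]$ whose rate tends to $\kappa$, and the positions of the matches are independent and uniform. By Step 2 and dominated convergence, replacing each fire by the corresponding cluster $C^\circ$ changes their total length by $o(n^{2/3})$ in probability. The clusters $C^\circ$ do not depend on the matches. By Step 1,
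$$
\delta^2(\Lambda_{1-\theta\delta}-\Lambda_{1-A\delta})\longrightarrow\Sigma_\theta-\Sigma_A\quad\text{in law}.
$$
Lemma \ref{free}-(ii) gives $\E[\delta^2\Lambda_{1-A\delta}]\leq16\lambda n^{2/3}/A$, and $\E\Sigma_A=\kappa/A$. It remains to let $A\to\infty$.
\end{proof}

Just after time $1$, a single match is enough to prevent saturation.

\begin{lem}\label{after}
Fix $\theta,\rho>0$ and put $u=1+\rho\delta$. Then
$$
\lim_{\gamma\to0}\ \limsup_{n\to\infty}\ \Pr\big(|C_u(0)|<\gamma n\ \big|\ \text{no match falls during }(1-\theta\delta,u]\big)=0 .
$$
\end{lem}

\begin{proof}
Let $k=\lceil\gamma n\rceil$, $J=[-2k,0]$ and $A=\gamma^{-1/2}$. By Kolmogorov's inequality, with high probability, for every $y\in[-k,0]$ the number of arrivals in $[-2k,y]$ before time $u$ exceeds the length of this arc by at least $\rho\gamma n^{2/3}/2$.

By Lemma \ref{free}-(ii), the expected number of cars that arrived in $J$ and were destroyed before time $1-A\delta$ is $O(\gamma n^{2/3}/A)$. So this number exceeds $\rho\gamma n^{2/3}/2$ with probability $O(1/(\rho A))$. By \eqref{short}, a fire of $[1-A\delta,1-\theta\delta]$ meets $J$ with probability $O(\gamma A)+o(1)$. If none of these exceptions occurs, all the sites of $[-k,0]$ are occupied, by Lemma \ref{rule}.
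\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
The case $\kappa=\infty$ follows from Theorem \ref{th3}. If $\kappa=0$, then with high probability no match falls during $[1-\delta,1+\delta]$, and $\E\Lambda_{1-\delta}=o(n^{2/3})$ by Lemma \ref{free}-(ii). So $T\leq1+\delta$ with high probability.

\vip

Assume now that $\kappa\in(0,\infty)$, and fix $\theta>0$. With high probability, $T>1-\theta\delta$. Let $T'$ be the time at which the total number of arrivals reaches $n+\Lambda_{1-\theta\delta}$. The fluctuations of the arrival process are of order $\sqrt n=o(n^{2/3})$. So by Lemma \ref{before}, $(T'-1)/\delta$ converges in law to $\Sigma_\theta$.

Let $S=1+(\xi-\theta)\delta$ be the time of the first match after $1-\theta\delta$. The variable $\xi$ is exponential with parameter $\lambda n^{2/3}$, and it is independent of $T'$. On the event $\{T>1-\theta\delta,\ T'<S\}$, we have $T=T'$.

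Consider next the event $\{T>1-\theta\delta,\ 1<S<T'\}$, on which the lot has not saturated before $S$. The match at time $S$ falls on an independent uniform site. By Lemma \ref{after} and dominated convergence, it burns at least $\gamma n$ sites, except on an event whose probability vanishes as $n\to\infty$ and then $\gamma\to0$. After such a fire, with high probability the lot is not full before time $1+\gamma/2$. By Theorem \ref{th1}, $D_{1+\gamma/2}\to\gamma/2$, so with high probability the lot is not full during $[1+\gamma/2,3/2]$ either. Hence $\Pr(1<S<T',\ T\leq3/2)\to0$.

Finally, $\Pr(S\leq1)\leq\kappa\theta+o(1)$. Altogether,
$$
\limsup_{n\to\infty}\Big|\E\big[e^{-q|T-1|/\delta}\,;\ T\leq3/2\big]-e^{-\kappa\theta}\,\E\big[e^{-(\kappa+q)\Sigma_\theta}\big]\Big|\leq\kappa\theta .
$$
For $p=\kappa+q$, the exponential formula for Poisson processes gives
$$
\E\big[e^{-p\Sigma_\theta}\big]=\exp\Big(-\kappa\int_\theta^\infty\Big(1-\frac\rho{\sqrt{\rho^2+2p}}\Big)d\rho\Big)=\exp\Big(-\kappa\big(\sqrt{\theta^2+2p}-\theta\big)\Big).
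$$
Letting $\theta\to0$ proves the second assertion. The first one is the case $q=0$.
\end{proof}

\end{document}
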